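\documentclass[11pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\td}{td}

\title{Treedepth Obstructions Have Single-Exponential Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimal graphs in which a hidden target cannot always be found with $k$ vertex queries, that is, the obstructions for treedepth at most $k$. The path on $2^k$ vertices is such a graph, and Dvo\v{r}\'ak, Giannopoulou and Thilikos conjectured in 2012 that no obstruction is larger. Their upper bound was doubly exponential. The best bound known since, due to Chen et al.\ (2021), is $k^{O(k)}$, which leaves open whether the growth is single-exponential. We prove that it is: every obstruction has at most $(k+1)^4\,5^k$ vertices, whether minimality refers to minors, subgraphs or induced subgraphs. The largest obstruction therefore has $2^{\Theta(k)}$ vertices. This establishes the conjecture up to the constant in the exponent; the exact value $2^k$ remains open.

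The proof constructs a randomized search that reaches every leaf of an optimal search tree of the obstruction with probability $2^{-O(k)}$. As consequences, we determine the order of growth of the number of obstructions and of the number of optimal first queries, and we obtain a gap theorem for randomized search with a budget.
\end{abstract}

\section{Introduction}

Binary search examines any desired entry of a sorted list with at most $k$ probes exactly when the list has fewer than $2^k$ entries. When the budget is too small, any $2^k$ consecutive entries explain the failure, however long the list is. We ask how large such an explanation has to be when the list is replaced by an arbitrary graph.

The setting is a game on a connected graph $G$. A \emph{hider} selects a target vertex, and a \emph{seeker} queries vertices one at a time. Each queried vertex is removed. Unless it is the target, the seeker is told which component of the remaining graph contains the target. The least number of queries that always suffices is the \emph{treedepth} $\td(G)$. If $\td(G)>k$, then $G$ contains a minimal induced subgraph of treedepth larger than $k$, called an \emph{obstruction}. A hider who picks a random vertex of an obstruction has a chance of escaping every strategy with $k$ queries.

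Treedepth is a basic parameter in the theory of sparse graphs~\cite{NO12}, and the size of its obstructions has an algorithmic role as well. For instance, it bounds the number of vertices at which an optimal strategy can start. The linear-time, polynomial-space algorithm for treedepth of Nadara, Pilipczuk and Smulewicz~\cite{NPS22} relies on a bound of this kind.

\paragraph*{Related Literature}

Dvo\v{r}\'ak, Giannopoulou and Thilikos~\cite{DGT12} listed the obstructions for $k\le 3$ and characterized those that are trees, which all have $2^k$ vertices. They proved the general upper bound $2^{2^{k-1}}$ and conjectured that the correct bound is $2^k$. Barrus and Sinkovic~\cite{BS16} gave further constructions consistent with the conjecture, and K\"uhn~\cite{K25} enumerated the obstructions for $k=4$ with at most $16$ vertices.

The closest earlier work is that of Chen et al.~\cite{C21}, who lowered the upper bound to $k^{O(k)}$. To our knowledge, this is the best previous bound. They prune an optimal search tree by keeping, at each node and for each set of at most two ancestors, the $O(k)$ deepest children adjacent to that set. Every level then contributes a factor polynomial in $k$.

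On the computational side, treedepth can be computed in linear time on trees~\cite{S89}, and whether it is at most $k$ can be decided in time $2^{O(k^2)}n$ on general $n$-vertex graphs~\cite{R14}. It is NP-hard to approximate within a factor of $1.0003$~\cite{BNS25}.

Caracci, D\"urr and Verschae~\cite{CDV24} studied search with edge queries on paths and trees when the budget is too small to guarantee success. They look for a randomized strategy that maximizes the smallest probability of reaching a target, and they compare it with a distribution for the hider. On trees, they summarize a strategy with budget $k$ by the sequence of queries that are \emph{visible} from an edge, a notion that goes back to~\cite{LY01,OP06,D08}. They do not consider obstructions.

\paragraph*{Our Contribution}

We show that every obstruction for budget $k$ has at most $(k+1)^4\,5^k$ vertices (Theorem~\ref{thm:main}). Together with the path on $2^k$ vertices, this shows that the largest obstruction has size $2^{\Theta(k)}$. We do not prove the conjectured value $2^k$: the base of the exponential is left between $2$ and $5$.

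The proof parallels the two viewpoints of~\cite{CDV24}, although it uses none of their theorems. First, we may assume that deleting any edge $e$ makes the budget sufficient. Of a successful strategy for $G-e$ we retain only the queries visible from $e$, of which there are fewer than $k$. Second, we design a single randomized search, independent of $e$, that walks down a fixed optimal search tree of $G$ and reaches \emph{every} leaf with probability $2^{-O(k)}$. These probabilities add up to at most one, so there are few leaves. Counting by disjoint random events is a familiar device, known for example from the bound on important cuts~\cite[Chapter~8]{PA15}.

The idea of selecting children by their depth and their adjacency to one or two ancestors is due to Chen et al.~\cite{C21}. Two new observations remove their polynomial loss per level. The relevant ancestors can be chosen so that they are only ever replaced by the most recent one, which leaves at most three possibilities at almost every level. Moreover, with at most one exception, every child that competes with the correct one contains a visible query. Hence there are at most $k$ competitors along the \emph{whole} walk.

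Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:edge} describes what is visible from an edge, and Section~\ref{sec:search} contains the randomized search and the main theorem. Section~\ref{sec:cons} gives the consequences.

\section{Problem Definition}\label{sec:def}

All graphs are finite and simple, and $k\ge 1$ is an integer. Let $G=(V,E)$ be a graph. A set $K\subseteq V$ is \emph{connected} if it is nonempty and $G[K]$ is connected. We identify components with their vertex sets. We write $N(K)$ for the set of vertices outside $K$ that are adjacent to some vertex of $K$, and we call them the \emph{neighbors} of $K$.

The treedepth of the empty graph is $0$, and that of a disconnected graph is the largest treedepth of its components. If $G$ is connected, then
\[
\td(G)=1+\min_{v\in V}\td(G-v).
\]
A vertex attaining this minimum is an \emph{optimal first query} of $G$. We abbreviate $\td(G[K])$ to $\td(K)$. Treedepth does not increase when passing to a subgraph or a minor, and deleting one vertex lowers it by at most one~\cite[Chapter~6]{NO12}. We also need two elementary facts.

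\begin{lemma}\label{lm:basic}
Let $A\subseteq V$ be connected.
\begin{enumerate}[a)]
\item If $A$ meets a set $K$ and $A\not\subseteq K$, then $A$ meets $N(K)$.
\item $A$ does not contain two disjoint sets that both have treedepth at least $\td(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a), follow a path in $G[A]$ from a vertex in $K$ to a vertex outside $K$. For b), an optimal first query $v$ of $G[A]$ misses one of the two sets, while $\td(G[A]-v)<\td(A)$.
\end{proof}

\begin{definition}
A graph $G$ is a \emph{$k$-obstruction} if $\td(G)>k$ and $\td(G-v)\le k$ for every vertex $v$. It is \emph{critical} if, in addition, $\td(G-e)\le k$ for every edge $e$.
\end{definition}

A graph that is minimal with treedepth larger than $k$ under the subgraph or the minor relation is in particular a $k$-obstruction. An upper bound for $k$-obstructions thus covers all three relations. Every $k$-obstruction is connected and has treedepth exactly $k+1$.

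Starting from a $k$-obstruction, delete edges for as long as the treedepth stays above $k$. The result is a critical $k$-obstruction on the same vertex set. It therefore suffices to bound the critical ones, and \emph{in Sections~\ref{sec:edge} and~\ref{sec:search}, $G=(V,E)$ denotes a critical $k$-obstruction.}

\section{The Queries Visible from an Edge}\label{sec:edge}

Fix an edge $e=xy$. The seeker can search $G-e$ with $k$ queries, but cannot do so in $G$. We follow a strategy for $G-e$, always moving to the part of $G$ that contains $e$, until $e$ is the only link between two parts that each need the entire remaining budget. In the next proposition, the index $t$ is the remaining budget.

\begin{proposition}\label{prop:visible}
There are an integer $\ell\in\{1,\ldots,k\}$, connected sets
\[
V=C_k\supseteq C_{k-1}\supseteq\cdots\supseteq C_\ell\supseteq\{x,y\},
\]
and vertices $s_t\in C_t$ for $\ell<t\le k$, such that
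\begin{enumerate}[i)]
\item for $\ell<t\le k$, the set $C_{t-1}$ is a component of $G[C_t]-s_t$, and every other component has treedepth at most $t-1$,
\item $\td(C_t)>t$ for $\ell\le t\le k$, and
\item $G[C_\ell]-e$ has two components $X\ni x$ and $Y\ni y$, and $\td(X)=\td(Y)=\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct the sets for decreasing $t$. The invariant is that $C_t$ is connected, contains $x$ and $y$, and satisfies
\begin{equation}\label{eq:inv}
\td(G[C_t]-e)\le t<\td(C_t).
\end{equation}
It holds for $C_k=V$ because $G$ is critical.

The graph $G[C_t]-e$ has at most two components. If it has two and both have treedepth $t$, then they separate $x$ from $y$, and we stop with $\ell=t$. Otherwise at most one component has treedepth $t$. Let $s_t$ be an optimal first query of a component of largest treedepth. Then
\[
\td(G[C_t]-e-s_t)\le t-1,\qquad\text{whereas}\qquad \td(G[C_t]-s_t)\ge \td(C_t)-1\ge t.
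\]
A component of $G[C_t]-s_t$ that does not contain both $x$ and $y$ is a subgraph of $G[C_t]-e-s_t$, so its treedepth is at most $t-1$. Consequently, some component contains both $x$ and $y$ and has treedepth at least $t$. We take it as $C_{t-1}$. Both i) and the invariant for $t-1$ follow.

A nonempty graph has positive treedepth, so \eqref{eq:inv} cannot hold for $t=0$. Hence the construction stops at some $\ell\ge 1$.
\end{proof}

We write $S=\{s_{\ell+1},\ldots,s_k\}$. Part i) implies $N(C_t)\subseteq S$ for every $t$, by induction on decreasing $t$. Together with iii), this gives
\begin{equation}\label{eq:S}
|S|=k-\ell,\qquad N(C_t)\subseteq S,\qquad N(X)\subseteq S\cup\{y\},\qquad N(Y)\subseteq S\cup\{x\}.
\end{equation}
If each query is labeled with the budget that remains when it is made, then $s_t$ can be reached from $e$ through smaller labels only. In this sense $S$ is the part above $\ell$ of the visibility sequence of $e$. For example, if $G$ is the cycle on seven vertices and $k=3$, then $S$ consists of the vertex opposite to $e$, we have $\ell=2$, and $X$ and $Y$ are paths on three vertices.

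The following lemma restricts the connected sets that avoid $S$.

\begin{lemma}\label{lm:avoid}
Let $K$ be a connected set that is disjoint from $S\cup\{x,y\}$.
\begin{enumerate}[a)]
\item If $K$ has a neighbor in $X$, then $K\subseteq X$, and likewise for $Y$. In particular, $K$ does not have neighbors in both $X$ and $Y$.
\item If $\ell<t\le k$ and $K$ has a neighbor in $C_t$, then $\td(K)<t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be one of the sets $X$, $Y$, $C_t$, and suppose that $K$ has a neighbor in $A$. Then $K$ meets $A\cup N(A)$. By \eqref{eq:S}, it avoids $N(A)$, so it meets $A$, and Lemma~\ref{lm:basic}~a) gives $K\subseteq A$. This proves a), as $X$ and $Y$ are disjoint.

For b), we now know that $K\subseteq C_t$. Let $j\le t$ be the smallest index with $K\subseteq C_j$. If $j=\ell$, then $K$ lies in $X$ or in $Y$, because it is connected and avoids the ends of $e$. Thus $\td(K)\le\ell<t$. If $j>\ell$, then $K$ avoids $s_j$ and lies in a component of $G[C_j]-s_j$ other than $C_{j-1}$. Thus $\td(K)\le j-1<t$ by Proposition~\ref{prop:visible}~i).
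\end{proof}

\section{A Randomized Search that Reaches Every Leaf}\label{sec:search}

We first fix an optimal search tree of $G$ and define a random walk on it. We then use Section~\ref{sec:edge} to show that no leaf is much less likely than $5^{-k}$.

\paragraph*{The Reference Tree.}

The nodes of the tree are connected sets, which we call \emph{regions}. The root is $V$. For each region $K$ we fix an optimal first query $u(K)$ of $G[K]$, called its \emph{pivot}. The \emph{children} of $K$ are the components of $G[K]-u(K)$. Each vertex of $G$ is the pivot of exactly one region, and the leaves are the regions with a single vertex. If $K'$ is a child of $K$, then
\begin{equation}\label{eq:child}
\td(K')<\td(K)\qquad\text{and}\qquad N(K')\subseteq N(K)\cup\{u(K)\}.
\end{equation}
In particular, every path from the root to a leaf has at most $k+1$ regions, and every neighbor of a region is the pivot of one of its proper ancestors.

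\paragraph*{The Random Search.}

The search starts at the root and carries one or two vertices, its \emph{markers}. In each step it either moves from the current region $K$, with pivot $u$, to a child of $K$, or it halts. It always halts at a leaf. Before the first step, it draws $q$ uniformly from $\{0,\ldots,k\}$.

\begin{itemize}
\item \emph{Steps $1,\ldots,q$ use one marker.} In step $1$, let $W=\{u\}$. In the later steps, let $W=\{z,u\}$, where $z$ is the current marker. For $w\in W$ and a child $K'$ with $w\in N(K')$, the \emph{competitors} of $K'$ are the other children $K''$ that satisfy $w\in N(K'')$ and $\td(K'')\ge\td(K')$. Let $r(w,K')$ be their number. The search moves to $K'$ and takes $w$ as its marker with probability
\begin{equation}\label{eq:prob}
\left(\tfrac25\right)^{\td(K)-\td(K')}\,2^{-r(w,K')}.
\end{equation}
With the remaining probability it halts.

\item \emph{Steps $q+1,q+2,\ldots$ use two markers $(a,b)$.} In step $q+1$, the markers are drawn independently and uniformly from the pivots of the regions visited so far, including $K$. In each later step, the pair $(a,b)$ is replaced by $(a,b)$, $(u,b)$ or $(a,u)$, each with probability $1/3$. With the markers so chosen, the search moves to a uniformly random child that has both markers as neighbors, and it halts if there is none. The \emph{competitors} of such a child are the other children that have both markers as neighbors.
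\end{itemize}

We begin by checking that the first rule is well defined.

\begin{lemma}\label{lm:sum}
In a step with one marker, the values \eqref{eq:prob} add up to at most $1$.
\end{lemma}
\begin{proof}
Fix $w\in W$. Group the children that have $w$ as a neighbor by treedepth, in decreasing order, and let $n_1,n_2,\ldots$ be the sizes of the nonempty groups. A child $K'$ in the $j$-th group satisfies $\td(K)-\td(K')\ge j$ and $r(w,K')\ge (j-1)+(n_j-1)$. Since $n\le 2^{n-1}$ for every integer $n\ge1$, the total for $w$ is at most
\[
\sum_{j} n_j\left(\tfrac25\right)^j 2^{-(j-1)}\,2^{-(n_j-1)}\le 2\sum_{j\ge1}5^{-j}=\frac12 .
\]
The lemma follows, as $|W|\le 2$.
\end{proof}

\paragraph*{Markers that Lead to a Given Leaf.}

Fix a leaf $\{x\}$. Let $V=K_0\supset K_1\supset\cdots\supset K_h=\{x\}$ be the path leading to it, and write $u_i=u(K_i)$ and $\tau_i=\td(K_i)$. Then
\[
k+1=\tau_0>\tau_1>\cdots>\tau_h=1,\qquad h\le k.
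\]
Since $G$ is connected and has more than one vertex, $x$ has a neighbor $y$, which is one of $u_0,\ldots,u_{h-1}$. We apply Proposition~\ref{prop:visible} to the edge $xy$ and keep the notation $\ell,C_t,S,X,Y$. Let $p$ be the largest index with $\tau_p\ge\ell$. The numbers $\tau_{p+1},\ldots,\tau_h$ are distinct and lie in $\{1,\ldots,\ell-1\}$, so
\begin{equation}\label{eq:lengths}
\tau_0-\tau_p\le k+1-\ell\qquad\text{and}\qquad h-p\le\ell-1.
\end{equation}
The next two lemmas provide markers along this path. They are chosen backwards, starting from the last region that needs them. This is what ensures that the search never has to return to an ancestor it has already discarded.

\begin{lemma}\label{lm:one}
There are vertices $z_i\in N(K_i)\cap C_{\tau_i}$ for $1\le i\le p$ such that $z_1=u_0$ (if $p\ge1$) and $z_i\in\{z_{i-1},u_{i-1}\}$ for $2\le i\le p$.
\end{lemma}
\begin{proof}
Let $1\le i\le p$. Then $\ell\le\tau_i\le k$, so $C_{\tau_i}$ is defined. This set is connected and contains $x\in K_i$. It is not contained in $K_i$, because $\td(C_{\tau_i})>\tau_i=\td(K_i)$. By Lemma~\ref{lm:basic}~a), the set $N(K_i)\cap C_{\tau_i}$ is nonempty.

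Choose $z_p$ arbitrarily in $N(K_p)\cap C_{\tau_p}$, and suppose that $z_i$ has been chosen for some $i\ge2$. If $z_i=u_{i-1}$, choose $z_{i-1}$ arbitrarily in $N(K_{i-1})\cap C_{\tau_{i-1}}$. Otherwise $z_i\in N(K_{i-1})$ by \eqref{eq:child}, and $z_i\in C_{\tau_i}\subseteq C_{\tau_{i-1}}$, so we may set $z_{i-1}=z_i$. Finally, $z_1\in N(K_1)=\{u_0\}$.
\end{proof}

\begin{lemma}\label{lm:two}
There are vertices $a_i\in N(K_i)\cap X$ and $b_i\in N(K_i)\cap Y$ for $p<i\le h$ such that, for $p+1<i\le h$,
\[
(a_i,b_i)\in\{(a_{i-1},b_{i-1}),\ (u_{i-1},b_{i-1}),\ (a_{i-1},u_{i-1})\}.
\]
\end{lemma}
\begin{proof}
Let $p<i\le h$. As $\td(K_i)<\ell=\td(X)=\td(Y)$, the region $K_i$ contains neither $X$ nor $Y$. The connected sets $X$ and $Y\cup\{x\}$ both contain $x\in K_i$, so both meet $N(K_i)$ by Lemma~\ref{lm:basic}~a). Since $x\notin N(K_i)$, the sets $N(K_i)\cap X$ and $N(K_i)\cap Y$ are nonempty.

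Choose $a_h$ and $b_h$ arbitrarily in these sets for $i=h$, and go backwards. If $a_i=u_{i-1}$, choose $a_{i-1}$ arbitrarily in $N(K_{i-1})\cap X$. Otherwise $a_i\in N(K_{i-1})$ by \eqref{eq:child}, and we set $a_{i-1}=a_i$. Choose the vertices $b_i$ in the same way. As $X$ and $Y$ are disjoint, at most one of $a_i$ and $b_i$ equals $u_{i-1}$.
\end{proof}

\paragraph*{Counting the Competitors.}

Let $r_i$ be the number of competitors of $K_i$ among the children of $K_{i-1}$. For $i\le p$ this refers to a step with the single marker $z_i$, and for $i>p$ to a step with the markers $(a_i,b_i)$. The following bound holds for all steps together.

\begin{lemma}\label{lm:competitors}
It holds that $r_1+\cdots+r_h\le k+1-\ell$.
\end{lemma}
\begin{proof}
A competitor in step $i$ is a child of $K_{i-1}$ other than $K_i$. Therefore the competitors of all steps are pairwise disjoint, and they avoid $x$ and the pivots $u_0,\ldots,u_{h-1}$. In particular they avoid $y$, so Lemma~\ref{lm:avoid} applies to every competitor that is disjoint from $S$. We claim that at most one competitor is disjoint from $S$.

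If $i\le p$ and $\tau_i>\ell$, a competitor has the neighbor $z_i\in C_{\tau_i}$ and has treedepth at least $\tau_i$. It meets $S$ by Lemma~\ref{lm:avoid}~b).

If $i>p$, a competitor has the neighbors $a_i\in X$ and $b_i\in Y$. It meets $S$ by Lemma~\ref{lm:avoid}~a).

There remains at most one step, namely one with $\tau_i=\ell$. Here $z_i\in C_\ell=X\cup Y$. Let $A$ be whichever of $X$ and $Y$ contains $z_i$. A competitor that is disjoint from $S$ lies in $A$ by Lemma~\ref{lm:avoid}~a), and its treedepth is at least $\ell=\td(A)$. By Lemma~\ref{lm:basic}~b), there is at most one such competitor.

This proves the claim. Since the competitors are pairwise disjoint, their number is at most $|S|+1=k+1-\ell$.
\end{proof}

\begin{proposition}\label{prop:reach}
The random search reaches each leaf of the reference tree with probability at least
\[
\frac{1}{k^2(k+1)\,5^{k}}.
\]
\end{proposition}
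\begin{proof}
Consider the leaf $\{x\}$ fixed above. We bound the probability of one particular run: the search draws $q=p$, takes the markers of Lemmas~\ref{lm:one} and~\ref{lm:two}, and visits $K_1,\ldots,K_h$.

The draw $q=p$ has probability $1/(k+1)$. By Lemma~\ref{lm:one}, the marker $z_i$ is available in step $i\le p$. By \eqref{eq:prob} and \eqref{eq:lengths}, the first $p$ steps agree with the run with conditional probability
\[
\prod_{i=1}^p\left(\tfrac25\right)^{\tau_{i-1}-\tau_i}2^{-r_i}\ \ge\ \left(\tfrac25\right)^{k+1-\ell}\,2^{-(r_1+\cdots+r_p)}.
\]

Suppose that $p<h$. The vertices $a_{p+1}$ and $b_{p+1}$ are among the pivots $u_0,\ldots,u_p$, and $p+1\le k$. Hence they are drawn in step $p+1$ with probability at least $1/k^2$. By Lemma~\ref{lm:two}, each later pair is chosen with probability at least $1/3$. Given the pair $(a_i,b_i)$, the search moves to $K_i$ with probability $1/(r_i+1)\ge 2^{-r_i}$. By \eqref{eq:lengths}, the steps after the $p$-th therefore agree with the run with conditional probability at least
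\[
k^{-2}\,3^{-(\ell-1)}\,2^{-(r_{p+1}+\cdots+r_h)}.
\]
This bound is trivially valid for $p=h$ as well.

Multiplying the three factors and using Lemma~\ref{lm:competitors}, we find that the run has probability at least
\[
\frac{\left(\tfrac25\right)^{k+1-\ell}\,2^{-(k+1-\ell)}\,3^{-(\ell-1)}}{k^2(k+1)}
=\frac{5^{-(k+1-\ell)}\,3^{-(\ell-1)}}{k^2(k+1)}
\ge\frac{5^{-k}}{k^2(k+1)}.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Every $k$-obstruction has at most $(k+1)^4\,5^k$ vertices. Equivalently, every graph of treedepth larger than $k$ has an induced subgraph of treedepth larger than $k$ with at most $(k+1)^4\,5^k$ vertices.
\end{theorem}
\begin{proof}
By Section~\ref{sec:def}, we may assume that the obstruction $G$ is critical. The definition of the random search does not depend on the leaf under consideration, and each run reaches at most one leaf. By Proposition~\ref{prop:reach}, the reference tree has at most $k^2(k+1)\,5^k$ leaves. Every region lies on a path from the root to a leaf, and such a path has at most $k+1$ regions. The regions are in bijection with the vertices, so $|V|\le k^2(k+1)^2\,5^k\le(k+1)^4\,5^k$.

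For the second statement, take a minimal induced subgraph of treedepth larger than $k$.
\end{proof}

\section{Consequences}\label{sec:cons}

Write $B_k=(k+1)^4\,5^k$. The path $P_n$ on $n$ vertices has treedepth $\lceil\log_2(n+1)\rceil$. Hence $P_{2^k}$ has treedepth $k+1$, while all of its proper minors have treedepth at most $k$. It shows that the bounds $B_k$ below are optimal up to the constant in the exponent.

\begin{corollary}\label{cor:count}
For each of the minor, subgraph and induced subgraph relations, consider the minimal graphs of treedepth larger than $k$. The largest of them has $2^{\Theta(k)}$ vertices, and their number up to isomorphism is $2^{2^{\Theta(k)}}$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and the path $P_{2^k}$. For the second, there are at most $B_k\,2^{B_k^2}$ nonempty graphs with at most $B_k$ vertices. Conversely, it is shown in~\cite{DGT12} that exactly $\frac12 m(m+1)$ trees are minor-minimal with treedepth larger than $k$, where $m=2^{2^{k-1}-k}$. These trees are also minimal for the other two relations.
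\end{proof}

The next statement improves the bound $k^{O(k)}$ from~\cite{C21} that is used in~\cite{NPS22}.

\begin{corollary}\label{cor:first}
A connected graph of treedepth $k+1$ has at most $B_k$ optimal first queries, and some such graph has $2^k$ of them.
\end{corollary}
\begin{proof}
Let $H$ be a $k$-obstruction contained in the graph. Deleting a vertex outside $H$ leaves the treedepth above $k$, so every optimal first query belongs to $H$. In $P_{2^k}$, every vertex is an optimal first query.
\end{proof}

Finally, we return to randomized search with a budget, in the vertex-query version of the game of~\cite{CDV24}. A deterministic strategy \emph{covers} a vertex $v$ if it queries $v$ within $k$ queries when $v$ is the target. The \emph{value} of the game is the maximum, over all distributions on deterministic strategies, of the smallest probability with which a vertex is covered.

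\begin{corollary}\label{cor:gap}
On every connected graph, the value of the game with budget $k$ is either $1$ or at most $1-1/B_k$. On $P_{2^k}$ it equals $1-2^{-k}$.
\end{corollary}
\begin{proof}
If $\td(G)\le k$, then a single strategy covers all vertices and the value is $1$. Assume that $\td(G)>k$, and let $H$ be a $k$-obstruction contained in $G$.

The set $Z$ covered by a strategy with $j$ queries satisfies $\td(Z)\le j$. This is clear for $j=0$. For $j\ge1$, let $v$ be the first query. Then $Z\setminus\{v\}$ is a union of sets that lie in different components of $G-v$ and are each covered with $j-1$ queries. By induction $\td(Z\setminus\{v\})\le j-1$, and thus $\td(Z)\le j$.

It follows that every strategy with $k$ queries misses a vertex of $H$. Against a uniformly random target in $H$, every randomized strategy therefore succeeds with probability at most $1-1/|V(H)|\le 1-1/B_k$.

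For $G=H=P_{2^k}$, this argument gives the upper bound $1-2^{-k}$. To attain it, the seeker discards a uniformly random vertex and performs binary search on the other $2^k-1$ vertices.
\end{proof}

\end{document}
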